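\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage]{hyperref}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\title{\bf Exact Localized Scalars and Pseudoscalars \\ Over $AdS_4 \times S^7/Z_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed nonlinear ansatz for Euclidean 11-dimensional supergravity over $AdS_4\times S^7/Z_k$ that contains infinite Kaluza--Klein towers of scalars and pseudoscalars with holomorphic harmonics. We prove that the full field equations hold if and only if every mode obeys its free Klein--Gordon equation. The modes can therefore be superposed exactly, and $AdS_4$ can be replaced by any Einstein space with the same cosmological constant. For every $k$ the family contains massless scalars and pseudoscalars dual to $\Delta=3$ operators. This gives fully backreacted localized solutions with any number of centers, where such solutions had been studied in the probe approximation. The pseudoscalars leave the geometry exactly unchanged. The scalars deform it, and are smooth for arbitrary boundary profiles below an explicit bound. The solutions are complex, and their charges and regulated action equal those of the vacuum.
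\end{abstract}

\section{Introduction}
Exact solutions of 11-dimensional (11D) supergravity over $AdS_4\times S^7$ are usually found through a consistent truncation. The standard ones keep the lowest Kaluza--Klein (KK) multiplet \cite{dWN}, or the singlets of a transitive group such as $SU(4)$ \cite{GKVW}. The quotient $AdS_4\times S^7/Z_k$ is dual to the $\mathcal N=6$ Chern--Simons-matter theory of Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{ABJM}, and 11D supergravity applies for $N\gg k^5$. Marginal scalar operators of this theory correspond to bulk fields with $m^2=0$. These fields sit at higher KK levels and belong to neither truncation.

Naghdi \cite{Naghdi}, following \cite{Naghdi13}, looked for massless scalars and pseudoscalars localized in Euclidean $AdS_4$, by adding 4-form flux while holding the metric fixed. The fully localized profile found there is
\begin{equation}\label{profile}
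 f=c_1+\frac{c_2\,u^3}{\big[u^2+(\vec x-\vec x_0)^2\big]^3}.
\end{equation}
As noted in \cite{Naghdi}, the corresponding flux does not solve the Einstein equations. Later work \cite{Naghdi17,Naghdi23} continued with $SU(4)\times U(1)$-invariant fluxes on the fixed geometry. The exact instantons of \cite{Imaanpur} are made of gauge fields.

The exact solutions known to us that do contain $\Delta=3$ modes have profiles fixed by a large symmetry. The profile is $u^3$, up to a conformal map, on the Coulomb branch \cite{KLT,CGLP} and for M2-branes with self-dual flux \cite{CLP}. It is constant for marginal deformations \cite{LM,GLMW}. The bubbling geometries \cite{LLM} have $SO(3)\times SO(6)$ symmetry and require solving a Toda equation. Infinite singlet sectors have also been used to find new vacua \cite{DGMS}. For general profiles the results are perturbative. The closest one is the vanishing of extremal and near-extremal couplings, conjectured in \cite{DP} and proved with exceptional field theory in \cite{DMS}.

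Here we obtain the complete 11D fields in closed form, with no symmetry imposed on the external space. The solution (\ref{metric})--(\ref{KGXi}) depends on two functions that are holomorphic in the internal coordinates and obey linear equations. It contains (\ref{profile}) and its superpositions for every $k$, together with modes of arbitrarily high mass. To our knowledge this family is new.

Several ingredients come from earlier work. The scalar part of the ansatz extends to all KK levels a nilpotent case of the lowest-level formulas of \cite{CGLP,CLPS}. Switching on a Euclidean field without its conjugate, so that its stress tensor vanishes, is familiar from \cite{GGP,FP}. The proof treats the vacuum as a complex form of the M5-brane throat \cite{Guven}, in the spirit of \cite{HK}, and then uses a linear structure like that of chiral null models \cite{HT}.

Section 2 covers the gravity side. We fix the background in 2.1, state the solution in 2.2, and prove it in 2.3 and 2.4. The massless localized solutions are in 2.5, and their charges and action in 2.6. Section 3 identifies the dual operators, and Section 4 comments on the scope of the result.

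\section{On the Supergravity Side}
\subsection{The Background}
We set the $AdS$ radius to one. The background is
\begin{equation}\label{vac}
 ds^2=ds_4^2+4\,dw^Id\bar w_I,\qquad G_4^{(0)}=3i\,\vol_4,\qquad w^I\bar w_I=1,
\end{equation}
where $w^I$, $I=1,\dots,4$, are orthonormal complex coordinates on $\mathbb R^8$. They need not be the coordinates $y^A$ on which $Z_k$ acts as $y^A\to e^{2\pi i/k}y^A$. The external space $M_4$ is any connected oriented Riemannian manifold with $R_{\mu\nu}=-3g_{\mu\nu}$. Its exterior derivative, Hodge star and Laplacian are $d_4$, $*_4$ and $\Box$. The main example is $EAdS_4$, with $ds_4^2=(du^2+d\vec x^{\,2})/u^2$.

The Euclidean field equations are
\begin{gather}
 dG_4=0,\qquad d*G_4=\tfrac i2\,G_4\wedge G_4,\label{form}\\
 \mathcal R_{MN}=\tfrac12Q_{MN}-\tfrac16|G_4|^2g_{MN},\label{einstein}
\end{gather}
with $Q_{MN}=\frac1{3!}G_{MPQR}G_N{}^{PQR}$ and $|G_4|^2=\frac1{4!}G_{MNPQ}G^{MNPQ}$. We allow complex fields on the real manifold $M_4\times S^7$. All contractions are complex bilinear, and every Hodge star is defined by $\alpha\wedge*\beta=(\alpha,\beta)\vol$ with $(\vol,\vol)=1$.

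Two facts constrain the ansatz. First, the massless scalars and pseudoscalars lie in the $\mathbf{1386}$ and $\mathbf{840}$ of $SO(8)$, which contain no $SU(4)\times U(1)$ singlet; see \cite{DP} and Section 4 of \cite{Naghdi23}. So this symmetry has to be broken.\footnote{The singlet flux $i*_4df\wedge d\varphi$ of \cite{Naghdi} uses the Hopf fiber angle, and $d\varphi$ is not globally defined. With the global one-form $e_7$ in its place, $de_7\neq0$ and the Bianchi identity forces $df=0$.} Second, the trace of (\ref{einstein}) is $\mathcal R=|G_4|^2/6$. An added flux $\delta G_4$ with no component along $\vol_4$ can therefore preserve the metric only if $|\delta G_4|^2=0$. If it is nonzero, it can be neither real nor purely imaginary.

We now rewrite the background. On the dense set $w^4\neq0$ put
\begin{equation}\label{coords}
 z=w^4,\qquad \rho=z^2,\qquad \zeta^a=w^a/z,\qquad v_a^{(0)}=2\bar w_a/z,\qquad a=1,2,3.
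\end{equation}
The constraint gives $\bar w_4=1/z-z\,\zeta^av^{(0)}_a/2$, and then
\begin{equation}\label{sphere}
 4\,dw^Id\bar w_I=-\frac{d\rho^2}{\rho^2}+2\rho\,d\zeta^adv^{(0)}_a .
\end{equation}
Since this metric is nondegenerate, the complex functions $(x^\mu,\rho,\zeta^a,v^{(0)}_a)$ have independent differentials. The dual vector fields commute, so the usual coordinate formulas for connections and curvatures apply to them.

Let $X^m=(\rho,x^\mu)$ and define
\begin{equation}\label{cone}
 \gamma=-d\rho^2+\rho^2ds_4^2,\qquad \epsilon=i\rho^4d\rho\wedge\vol_4,\qquad Z=d\zeta^1\wedge d\zeta^2\wedge d\zeta^3 .
\end{equation}
The cone $\gamma$ is Ricci-flat because $R_{\mu\nu}=-3g_{\mu\nu}$, and $\epsilon$ is its volume form. The background metric is $\rho^{-2}\gamma+2\rho\,d\zeta^adv^{(0)}_a$. This is an M5-brane metric with transverse space $\gamma$ and harmonic function $\rho^{-3}$. We write $d_5$, $*_5$, $\nabla$ and $\Box_5$ for the operations of $\gamma$. For a one-form $\eta$ and a function $f$ on $M_4$,
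\begin{gather}
 *_5d\rho=-i\rho^4\vol_4,\qquad *_5\eta=-i\rho^2d\rho\wedge*_4\eta,\qquad *_5(d\rho\wedge\eta)=-i\rho^2*_4\eta,\label{stars}\\
 \Box_5(\rho^sf)=\rho^{s-2}\big[\Box-s(s+3)\big]f.\label{box}
\end{gather}

The 11D volume form of the background is
\begin{equation}\label{nu}
 \nu\,\rho^{-2}\,\epsilon\wedge Z\wedge dv^{(0)}_1\wedge dv^{(0)}_2\wedge dv^{(0)}_3,\qquad \nu=\pm i .
\end{equation}
For a fixed orientation, we call the coordinates $w$ \emph{light} if $\nu=i$ and \emph{heavy} if $\nu=-i$. Replacing one $w^I$ by its conjugate is a reflection of $S^7$, so it exchanges the two types. Both types are thus available on either orientation.

\subsection{The Ansatz and Solution}
Let $\Psi(x,w)$ and $\Xi(x,w)$ be smooth functions that are holomorphic in $w$ on a neighborhood of the closed unit ball, with $\Psi=O(w^2)$. Polynomials in $w$ suffice for our applications. Define
\begin{equation}\label{defs}
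\begin{gathered}
 E=w^I\frac{\partial}{\partial w^I},\qquad \Psi_{IJ}=\frac{\partial^2\Psi}{\partial w^I\partial w^J},\qquad \Phi=E(E-1)\Psi,\qquad h=1+\Phi,\\
 \Omega=\tfrac1{3!}\varepsilon_{IJKL}\,w^Idw^J\wedge dw^K\wedge dw^L .
\end{gathered}
\end{equation}
We assume $h\neq0$ for $|w|\le1$, and take the branch of $h^{1/3}$ that equals $1$ at $w=0$. The ansatz is
\begin{align}
 ds^2&=h^{2/3}ds_4^2+4h^{-1/3}\big(dw^Id\bar w_I-\Psi_{IJ}\,dw^Idw^J\big),\label{metric}\\
 G_4&=i\big(3h-\tfrac12E\Phi\big)\vol_4-2i\,w^Idw^J\wedge*_4d_4\Psi_{IJ}+d\big(h^{-\sigma}\,\Xi\,\Omega\big),\label{flux}
\end{align}
with $\sigma=1$ for light coordinates and $\sigma=0$ for heavy ones.

\medskip
\noindent\textbf{Main result.} \emph{The fields (\ref{metric}), (\ref{flux}) are smooth on $M_4\times S^7$ and the metric is nondegenerate. They solve all the equations (\ref{form}), (\ref{einstein}) if and only if}
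\begin{align}
 4\,\Box\Psi&=E(E-6)\Psi,\label{KGPsi}\\
 4\,\Box\,\Xi&=\begin{cases}(E-2)(E+4)\,\Xi&\text{(light)},\\ (E+4)(E+10)\,\Xi&\text{(heavy)}.\end{cases}\label{KGXi}
\end{align}
\emph{They descend to $M_4\times S^7/Z_k$ when $Z_k$ acts complex-linearly on $w$ and preserves $\Psi$ and $\Xi\,\Omega$.}
\medskip

On terms of degree $\ell$ in $w$ we have $E=\ell$. Each Taylor coefficient is therefore a free field with $m^2=\Delta(\Delta-3)$, where
\begin{equation}\label{dims}
 \Delta_\Psi=\frac\ell2\quad(\ell\ge2),\qquad \Delta^{\rm light}_\Xi=\frac\ell2+2,\qquad \Delta^{\rm heavy}_\Xi=\frac\ell2+5\quad(\ell\ge0).
\end{equation}
These values agree with the known KK spectrum, as listed in Table 1 of \cite{DP}.

Smoothness and the statement about $Z_k$ are clear from the formulas. By continuity, it is enough to prove the rest on $w^4\neq0$. We first put the ansatz in M5-brane form, without using any field equation.

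In the coordinates (\ref{coords}), $E=z\partial_z=2\rho\partial_\rho$, and $\Psi$ and $\Xi$ do not depend on $v^{(0)}_a$. Write $\partial_a=\partial/\partial\zeta^a$. From $dw^I=w^Idz/z+z\,\delta^I_a\,d\zeta^a$ we get $\Omega=-\rho^2Z$ and
\begin{align}
 4\Psi_{IJ}\,dw^Idw^J&=\Phi\,\frac{d\rho^2}{\rho^2}+4(E-1)\partial_a\Psi\,d\zeta^a\frac{d\rho}\rho+4\,\partial_a\partial_b\Psi\,d\zeta^ad\zeta^b,\label{hess}\\
 w^I\Psi_{IJ}\,dw^J&=\Phi\,\frac{d\rho}{2\rho}+(E-1)\partial_a\Psi\,d\zeta^a.\label{grad}
\end{align}
Now introduce
\begin{equation}\label{HA}
\begin{gathered}
 H=\rho^{-3}h,\qquad \chi=-\rho^2h^{-\sigma}\,\Xi,\qquad v_a=v_a^{(0)}-2\rho^{-1}\partial_a\Psi,\\
 A=2\,d_5(\Psi/\rho)-2\rho^{-2}(E-1)\Psi\,d\rho=2\rho^{-1}d_4\Psi-\rho^{-2}E\Psi\,d\rho,\\
 F=d_5A=2\rho^{-2}d\rho\wedge d_4(E-1)\Psi,
\end{gathered}
\end{equation}
with $H^{1/3}=h^{1/3}/\rho$. By (\ref{stars}),
\begin{equation}\label{starHF}
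 *_5d_5H=i\big(3h-\tfrac12E\Phi\big)\vol_4-i\,\frac{d\rho}\rho\wedge*_4d_4\Phi,\qquad *_5F=-2i*_4d_4(E-1)\Psi .
\end{equation}
Using (\ref{sphere}) and (\ref{hess}) in the metric, and (\ref{grad}) and (\ref{starHF}) in the flux, we find
\begin{align}
 ds^2&=H^{2/3}\gamma+2H^{-1/3}d\zeta^a\theta_a,\qquad \theta_a=dv_a+\partial_aA,\label{M5metric}\\
 G_4&=*_5d_5H+d\zeta^a\wedge*_5\partial_aF+d_5\chi\wedge Z.\label{M5flux}
\end{align}
From here on the coordinates are $(X^m,\zeta^a,v_a)$, and no field depends on $v_a$. With $\Theta=\theta_1\wedge\theta_2\wedge\theta_3$, the volume form is $\nu H^{2/3}\epsilon\wedge Z\wedge\Theta$. This is $h^{2/3}$ times the background volume form, so the metric is nondegenerate everywhere.

\subsection{The 4-Form Equations}
We start with the Bianchi identity. Since $w^I\Psi_{IJ}=\partial[(E-1)\Psi]/\partial w^J$, differentiating (\ref{flux}) gives
\begin{equation}
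\begin{split}
 dG_4&=i\,\frac{\partial}{\partial w^J}\Big[\big(3-\tfrac12E\big)\Phi+2(E-1)\Box\Psi\Big]dw^J\wedge\vol_4\\
 &=\frac i2\,\frac{\partial}{\partial w^J}\Big[(E-1)\big(4\Box-E(E-6)\big)\Psi\Big]dw^J\wedge\vol_4 .
\end{split}
\end{equation}
This vanishes exactly when the last bracket is constant on each $S^7$. The bracket is holomorphic and $O(w^2)$, so it must then be zero. Since $E-1$ is injective on such functions, the Bianchi identity is equivalent to (\ref{KGPsi}), which we assume from now on.

The divergences of $A$ and $F$ on the cone are
\begin{equation}
\begin{gathered}
 \nabla_mA^m=\rho^{-3}\big(2\Box+2E+\tfrac12E^2\big)\Psi,\\
 \nabla^mF_{\rho m}=2\rho^{-4}(E-1)\Box\Psi,\qquad \nabla^mF_{\mu m}=\rho^{-3}\partial_\mu\Phi .
\end{gathered}
\end{equation}
Inserting (\ref{KGPsi}), and using (\ref{box}) with $s=-3$ and $s=\ell/2-3$, we obtain
\begin{equation}\label{linear}
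 \Box_5H=0,\qquad \nabla^mF_{nm}=\partial_n(H-\rho^{-3}),\qquad \nabla_mA^m=H-\rho^{-3}.
\end{equation}

Next we compute $*G_4$. Let $*_6$ be the star of $2\,d\zeta^a\theta_a$ with volume form $\nu Z\wedge\Theta$, and put $\Theta^a=\frac12\varepsilon^{abc}\theta_b\wedge\theta_c$. Then
\begin{equation}
 *_61=\nu Z\wedge\Theta,\qquad *_6d\zeta^a=-\nu Z\wedge\Theta^a,\qquad *_6Z=-\nu Z .
\end{equation}
For a $p$-form $\alpha$ along the cone and a $q$-form $\beta$ built from $d\zeta^a$ and $\theta_a$,
\begin{equation}
 *(\alpha\wedge\beta)=(-1)^{q(5-p)}H^{(2-2p+q)/3}*_5\alpha\wedge*_6\beta .
\end{equation}
We apply this to the three terms of (\ref{M5flux}) and use $d(Z\wedge\Theta)=-\partial_aF\wedge Z\wedge\Theta^a$. The result is
\begin{equation}
\begin{split}
 *G_4&=\nu H^{-2}d_5H\wedge Z\wedge\Theta+\nu H^{-1}\partial_aF\wedge Z\wedge\Theta^a-\nu H*_5d_5\chi\wedge Z\\
 &=-\nu\,d\big(H^{-1}Z\wedge\Theta\big)-\nu H*_5d_5\chi\wedge Z .
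\end{split}
\end{equation}
In $G_4\wedge G_4$ only the product of the first and third terms of (\ref{M5flux}) survives. Every other product has more than five cone legs or more than three $d\zeta$ legs. The second equation in (\ref{form}) is thus a multiple of $\epsilon\wedge Z$, and reads
\begin{equation}
 -\nu\,\nabla_m(H\nabla^m\chi)=i\,\nabla_mH\,\nabla^m\chi .
\end{equation}
For $\nu=-i$ this is $\Box_5\chi=0$, with $\chi=-\rho^2\Xi$. For $\nu=i$ it is $\Box_5(H\chi)=0$, because $\Box_5H=0$, and now $H\chi=-\rho^{-1}\Xi$. By (\ref{box}) with $s=\ell/2+2$ and $s=\ell/2-1$ respectively, these are the two cases of (\ref{KGXi}).

\subsection{The Backreaction}
It remains to show that (\ref{linear}) implies the Einstein equations. Put $U=\ln H$ and $U_M=\partial_MU$. Cone indices are raised with $\gamma$, and a lower index $a$ refers to $\zeta^a$.

The inverse of (\ref{M5metric}) has $g^{mn}=H^{-2/3}\gamma^{mn}$ and $g^{\zeta\zeta}=g^{\zeta m}=0$, while $G_4$ has no $dv$ leg. Only cone indices are therefore contracted in $Q_{MN}$ and $|G_4|^2$. The term $d_5\chi\wedge Z$ has a single cone leg, so it drops out of both. Hence \emph{the pseudoscalars do not enter the Einstein equations}.

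For $M=p$ or $a$, define two-forms $B_M$ on the cone by
\begin{equation}\label{B}
 (B_p)_{mn}=\gamma_{pm}U_n-\gamma_{pn}U_m,\qquad (B_a)_{mn}=-H^{-1}\partial_aF_{mn}.
\end{equation}
The part of the contraction $\iota_MG_4$ with three cone legs is $-H*_5B_M$. It follows that
\begin{equation}\label{Q}
 Q_{MN}=\tfrac12(B_M)_{mn}(B_N)^{mn},\qquad |G_4|^2=H^{-2/3}U_mU^m,
\end{equation}
and that $Q_{MN}$ has no $v$ components.

For the curvature, write $g=H^{-1/3}\tilde g$ with $\tilde g=H\gamma+2\,d\zeta^a\theta_a$. The conformal transformation law in eleven dimensions gives
\begin{equation}\label{conf}
 \mathcal R_{MN}=\tilde{\mathcal R}_{MN}+\tfrac32\tilde\nabla_M\tilde\nabla_NU+\tfrac14U_MU_N+\Big(\tfrac16\tilde\Box U-\tfrac14H^{-1}U_mU^m\Big)\tilde g_{MN}.
\end{equation}
Since $\Box_5H=0$, we have $\tilde\Box U=H^{-5/2}\nabla_m(H^{3/2}U^m)=\frac12H^{-1}U_mU^m$. The last term of (\ref{conf}) then equals $-\frac16|G_4|^2g_{MN}$, and (\ref{einstein}) reduces to
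\begin{equation}\label{reduced}
 \tilde{\mathcal R}_{MN}+\tfrac32\tilde\nabla_M\tilde\nabla_NU+\tfrac14U_MU_N=\tfrac12Q_{MN}.
\end{equation}

Extend $\nabla$ by ordinary derivatives in $\zeta$ and $v$. This connection is Ricci-flat. Let $C^P_{MN}$ be the difference between the Christoffel symbols of $\tilde g$ and those of $\nabla$. The components $\tilde g_{vM}$ are constant and nothing depends on $v$. Therefore $C$ vanishes if its upper index is a $\zeta$ or if a lower index is a $v$. So the $v$ components of (\ref{reduced}) are trivial, and the contracted indices in $\tilde{\mathcal R}_{MN}$ run over the cone only. The components we need are
\begin{equation}\label{C}
 C^m_{Mn}=\tfrac12\big[\delta^m_nU_M+(B_M)^m{}_n\big],\qquad C^m_{ab}=H^{-1}\partial_a\partial_bA^m .
\end{equation}
From the antisymmetry of $B_M$ and from (\ref{Q}),
\begin{equation}
 C^m_{Mm}=\tfrac52U_M,\qquad C^m_{Mn}C^n_{Nm}=\tfrac54U_MU_N-\tfrac12Q_{MN}.
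\end{equation}
Consequently
\begin{equation}
\begin{split}
 \tilde{\mathcal R}_{MN}&=\nabla_mC^m_{MN}-\tfrac52\nabla_M\nabla_NU+\tfrac52U_mC^m_{MN}-\tfrac54U_MU_N+\tfrac12Q_{MN},\\
 \tilde\nabla_M\tilde\nabla_NU&=\nabla_M\nabla_NU-U_mC^m_{MN}.
\end{split}
\end{equation}
In (\ref{reduced}) the tensor $Q_{MN}$ now cancels. Multiplying what remains by $H$ gives
\begin{equation}
 \nabla_m\big(HC^m_{MN}\big)-\nabla_M\nabla_NH=0 .
\end{equation}
By (\ref{B}) and (\ref{C}), the $(np)$, $(an)$ and $(ab)$ components of the left side are
\begin{equation}
 -\tfrac12\gamma_{np}\Box_5H,\qquad \tfrac12\partial_a\big(\nabla^mF_{nm}-\partial_nH\big),\qquad \partial_a\partial_b\big(\nabla_mA^m-H\big).
\end{equation}
All three vanish by (\ref{linear}), since $\partial_a\rho=0$. This completes the proof of the main result.

\subsection{The Massless Localized Solutions}\label{massless}
Take light coordinates, with $\Psi$ homogeneous of degree six and $\Xi$ homogeneous of degree two. Then $\Phi=30\Psi$, and the solution is
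\begin{equation}\label{sol}
\begin{split}
 ds^2&=(1+\Phi)^{2/3}ds_4^2+4(1+\Phi)^{-1/3}\Big(dw^Id\bar w_I-\frac1{30}\frac{\partial^2\Phi}{\partial w^I\partial w^J}\,dw^Idw^J\Big),\\
 G_4&=3i\,\vol_4+d\Big(-\frac i3*_4d_4\Phi+\frac{\Xi\,\Omega}{1+\Phi}\Big),\qquad\qquad \Box\Phi=\Box\,\Xi=0 .
\end{split}
\end{equation}
It is not a coordinate transform of the vacuum. Indeed, (\ref{Q}) gives
\begin{equation}
 \mathcal R=\tfrac16(1+\Phi)^{-8/3}\big(\partial_\mu\Phi\,\partial^\mu\Phi-9\big),
\end{equation}
with the index raised by $ds_4^2$. The part of degree six in $w$ is $4\Phi$, so $\mathcal R$ is not constant unless $\Phi=0$. If $\Phi=0$ and $\Xi\neq0$, then $G_4\wedge G_4\neq0$.

To take the quotient, we need the type of the coordinates $y^A$. For the supersymmetric orientation, the pseudoscalar multiplying the form $\Omega$ built from $y^A$ has $\Delta=5$; see Eq.~(2.22) of \cite{GKVW}. By (\ref{dims}), the $y^A$ are then heavy, and so
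\begin{equation}\label{w}
 w=(y^1,y^2,y^3,\bar y_4)
\end{equation}
is light. The form $\Omega$ built from (\ref{w}) has $Z_k$ charge $2$. The choice
\begin{equation}\label{modes}
 \Phi=f_{abc}(x)\,y^ay^by^c\,(\bar y_4)^3,\qquad \Xi=\tilde f(x)\,(\bar y_4)^2
\end{equation}
is therefore invariant \emph{for every} $k$. It contains ten scalars and one pseudoscalar, each an independent harmonic function on $M_4$. For $k=1,2$, all $84$ sextic and $10$ quadratic monomials are allowed. For the opposite, skew-whiffed, orientation, $w=(y^1,y^2,\bar y_3,\bar y_4)$ is light and its $\Omega$ is neutral. This gives $16$ scalars and $4$ pseudoscalars for every $k$.

We now take $M_4=EAdS_4$ and begin with $\Phi=0$. The fields
\begin{equation}\label{inst}
\begin{gathered}
 ds^2=ds^2_{EAdS_4}+4\,ds^2_{S^7/Z_k},\qquad G_4=3i\,\vol_4+d\big[\tilde f\,(\bar y_4)^2\,\Omega\big],\\
 \tilde f=c_0+\sum_j\frac{c_j\,u^3}{\big[u^2+(\vec x-\vec x_j)^2\big]^3}
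\end{gathered}
\end{equation}
solve all the 11D equations for any finite set of centers and any amplitudes, and are smooth throughout the bulk. This achieves the aim of \cite{Naghdi}: the profile (\ref{profile}) on an exactly unchanged geometry.

For the scalars we must check that $h\neq0$. At fixed $x$, the image of $S^7$ under the homogeneous polynomial $\Phi$ is compact, connected and invariant under phase rotations, and it contains $0$. It is thus a closed disc about $0$, and the unit ball has the same image. The regularity condition is therefore exactly
\begin{equation}\label{bound}
 \max_{w\in S^7}|\Phi(x,w)|<1\qquad\text{for all }x .
\end{equation}
Let $\alpha(\vec x,w)$ be any $Z_k$-invariant homogeneous sextic in $w$, with measurable coefficients and $\sup|\alpha|<1$ on $\mathbb R^3\times S^7$. Its harmonic extension is \cite{Witten}
\begin{equation}\label{poisson}
 \Phi(u,\vec x,w)=\frac4{\pi^2}\int d^3x'\,\frac{u^3\,\alpha(\vec x',w)}{\big[u^2+(\vec x-\vec x')^2\big]^3}.
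\end{equation}
The kernel is positive with unit integral, so (\ref{bound}) holds. Hence \emph{every such boundary profile gives a smooth, fully backreacted solution}, to which any harmonic $\Xi$ may be added. The constant $1$ cannot be increased. If $|\alpha|>1$ at a point of continuity, then (\ref{bound}) fails near that point.

For a closed-form example, let $\Phi=c\,f_b\,(2y^1\bar y_4)^3$ with $|c|<1$, where
\begin{equation}\label{ball}
 f_b=\frac12+\frac1\pi\Big(\arctan s+\frac s{1+s^2}\Big),\qquad s=\frac{b^2-u^2-r^2}{2bu},\qquad r=|\vec x-\vec x_0| .
\end{equation}
Here $s=\sinh\tau$, with $\tau$ the signed distance from the hemisphere $u^2+r^2=b^2$. The metric is $d\tau^2+\cosh^2\!\tau\,ds^2_{EAdS_3}$ and $df_b/d\tau=2/(\pi\cosh^3\tau)$, so $f_b$ is harmonic. It lies between $0$ and $1$, and $|2y^1\bar y_4|\le1$, so (\ref{bound}) holds. Its boundary value is $1$ for $r<b$ and $0$ for $r>b$, and
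\begin{equation}
 \lim_{b\to0}\frac{f_b}{b^3}=\frac{16}{3\pi}\,\frac{u^3}{(u^2+r^2)^3}.
\end{equation}
Thus (\ref{ball}) is a finite-size version of (\ref{profile}). Any number of these objects, with different sizes and positions, can be superposed when $\sum_j|c_j|<1$. The point-like scalar profile is also an exact solution, but it satisfies (\ref{bound}) only outside a horoball based at $\vec x_0$.

\subsection{Symmetries, Charges and Action}\label{action}
We return to the general solution, with $Z_k$ acting as in the main result. By (\ref{KGPsi}),
\begin{equation}\label{pot}
 G_4=G_4^{(0)}+d\,\delta\mathcal A_3,\qquad \delta\mathcal A_3=-2i*_4d_4(E-1)\Psi+h^{-\sigma}\,\Xi\,\Omega .
\end{equation}
The form $\delta\mathcal A_3$ is globally defined, so the solutions add no M5-brane charge.

The action and the M2-brane charge follow from a symmetry. For $|t|\le1$, the functions $\Psi(x,tw)$ and $t^4\,\Xi(x,tw)$ satisfy the same assumptions and equations as $\Psi$ and $\Xi$. They define solutions that depend holomorphically on $t$, with the vacuum at $t=0$. For $|t|=1$ the solution is the pullback of the original one by $w\to tw$. This map preserves the orientation, commutes with $Z_k$, and acts trivially on $M_4$.

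Let $D\subset M_4$ be a compact cutoff region with smooth nonempty boundary. Take $\mathcal A_3=\mathcal A_3^{(0)}+\delta\mathcal A_3$, where $\mathcal A_3^{(0)}$ is a potential for $G_4^{(0)}$ on $D$. Let $S(t)$ be the 11D action on $D\times S^7/Z_k$, including the Chern--Simons and Gibbons--Hawking terms. It is holomorphic in the unit disc and continuous up to its boundary. By diffeomorphism invariance it is constant on $|t|=1$, so it is constant. The same argument applies to the Page charge $Q_e\propto\int_{S^7/Z_k}(*G_4-\frac i2\mathcal A_3\wedge G_4)$. Therefore
\begin{equation}\label{S}
 S=S_{\rm vacuum}\quad\text{for every }D,\qquad\qquad Q_e=Q_{e,\rm vacuum}.
\end{equation}
In particular, (\ref{inst}) has no analogue of the action correction in \cite{Naghdi}, which grows as the inverse sixth power of the cutoff.

\section{On the Conformal Field Theory Side}
This section interprets the solutions through the standard large-$N$ dictionary \cite{Witten,DP}. Section 2 does not depend on it.

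\subsection{Dual Scalars}
A homogeneous holomorphic polynomial of degree $\ell$ is a spherical harmonic in the $(\ell,0,0,0)$ of $SO(8)$. The modes of $\Psi$ thus correspond to half-BPS primaries of dimension $\ell/2$. Holomorphy means that their null polarization vectors are mutually orthogonal. For the harmonic $(y^1\bar y_4)^3$ the operator is
\begin{equation}
 \mathcal O_S\sim \mathrm{tr}\big[(Y^1Y_4^\dagger)^3\big],
\end{equation}
where $Y^A$ are the ABJM scalars. It is neutral under the baryonic $U(1)$ and lies in the $[3,0,3]$ of $SU(4)_R$.

The boundary value $\alpha$ in (\ref{poisson}) is a position-dependent coupling for such operators, while the couplings of their conjugates are zero. The coefficient of $u^3$ gives the one-point function of the conjugate operator. For (\ref{ball}),
\begin{equation}\label{vev}
 \langle\bar{\mathcal O}_S(\vec x)\rangle\propto\frac{16\,c\,b^3}{3\pi\,(r^2-b^2)^3},\qquad r\neq b .
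\end{equation}
This has no nonlinear correction, since terms of higher order in the massless fields have charge at least $12$ under $w\to e^{i\vartheta}w$, whereas (\ref{vev}) has charge $6$. The same selection rule makes the partition function independent of $\alpha$, in agreement with (\ref{S}).

\subsection{Dual Pseudoscalars}
The light modes of $\Xi$ correspond to the $Q^2$ descendants in the $(\ell,0,2,0)$. The form $(\bar y_4)^2\Omega$ in (\ref{inst}) has the $SU(4)$ weight of $y^1y^2y^3(\bar y_4)^3$, which is that of $(\bar y_4)^4$. The raising operators $y^A\partial/\partial y^B-\bar y_B\,\partial/\partial\bar y_A$, $A<B$, annihilate $\bar y_4$ and act on (\ref{w}) by traceless matrices. So they annihilate the form, and it is the highest-weight vector of a $[0,0,4]$. With $\psi_A$ the ABJM fermions, the dimension-3 operator with these quantum numbers is schematically
\begin{equation}
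 \mathcal O_P\sim\mathrm{tr}\big(Y_4^\dagger\psi_4Y_4^\dagger\psi_4\big)+\text{sextic scalar terms}.
\end{equation}
The solution (\ref{inst}) has delta-function sources for $\mathcal O_P$ at the points $\vec x_j$, and away from them
\begin{equation}
 \langle\bar{\mathcal O}_P(\vec x)\rangle\propto\sum_j\frac{c_j}{|\vec x-\vec x_j|^6}.
\end{equation}
Both $\mathcal O_S$ and $\mathcal O_P$ belong to the ordinary ABJM spectrum. The exchange of $SO(8)$ representations used in \cite{Naghdi} is not needed.

\section{Discussion and Comments}
We have shown that 11D supergravity over $M_4\times S^7/Z_k$ has an infinite sector of scalars and pseudoscalars in which the field equations are exactly linear. Its massless members give localized solutions with the backreaction fully included. Since $M_4$ is any Einstein space with $R_{\mu\nu}=-3g_{\mu\nu}$, the same formulas apply on Euclidean $AdS$ black holes and on Taub--NUT and Taub--bolt spaces.

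The linearity is not a consequence of charge conservation. Scalar modes of degrees $\ell_1,\dots,\ell_j$ have the right charges to source the mode of degree $\ell_1+\dots+\ell_j$. That they do not is consistent with the vanishing of extremal couplings \cite{DP,DMS}. Equations (\ref{metric}) and (\ref{flux}) add the 11D fields themselves at finite amplitude, including the mixed scalar--pseudoscalar terms. This is what makes the threshold (\ref{bound}) visible.

The result has clear limits. The solutions are complex saddle points in which operators are sourced without their conjugates, and we claim no real Lorentzian continuation. Like (\ref{profile}), they are supported by boundary sources, so they do not describe vacuum decay. We have not examined their supersymmetry or stability. Real couplings require holomorphic and antiholomorphic modes together, and then the cancellations of Section 2 no longer apply. A natural next step is to treat the antiholomorphic modes as perturbations of (\ref{sol}). This would give correlators with a few conjugate operators and arbitrarily many insertions of $\mathcal O_S$ and $\mathcal O_P$.

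\begin{thebibliography}{99}
\bibitem{dWN} B. de Wit and H. Nicolai, \textit{The consistency of the $S^7$ truncation in $D=11$ supergravity}, Nucl. Phys. B 281, 211 (1987).
\bibitem{GKVW} J. P. Gauntlett, S. Kim, O. Varela and D. Waldram, \textit{Consistent supersymmetric Kaluza--Klein truncations with massive modes}, arXiv:0901.0676.
\bibitem{ABJM} O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, \textit{$\mathcal N=6$ superconformal Chern--Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
\bibitem{Naghdi} M. Naghdi, \textit{Dual localized objects from M-branes over $AdS_4\times S^7/Z_k$}, arXiv:1502.03281.
\bibitem{Naghdi13} M. Naghdi, \textit{Marginal fluctuations as instantons on M2/D2-branes}, arXiv:1302.5534.
\bibitem{Naghdi17} M. Naghdi, \textit{A truncation of 11-dimensional supergravity for Fubini-like instantons in AdS$_4$/CFT$_3$}, arXiv:1708.02530.
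\bibitem{Naghdi23} M. Naghdi, \textit{Higgs-like (pseudo)scalars in AdS$_4$, marginal and irrelevant deformations in CFT$_3$ and instantons on $S^3$}, arXiv:2311.11671.
\bibitem{Imaanpur} A. Imaanpur, \textit{$U(1)$ instantons on $AdS_4$ and the uplift to exact supergravity solutions}, arXiv:1108.2786.
\bibitem{KLT} P. Kraus, F. Larsen and S. P. Trivedi, \textit{The Coulomb branch of gauge theory from rotating branes}, arXiv:hep-th/9811120.
\bibitem{CGLP} M. Cveti\v c, S. S. Gubser, H. L\"u and C. N. Pope, \textit{Symmetric potentials of gauged supergravities in diverse dimensions and Coulomb branch of gauge theories}, arXiv:hep-th/9909121.
\bibitem{CLP} M. Cveti\v c, H. L\"u and C. N. Pope, \textit{Brane resolution through transgression}, arXiv:hep-th/0011023.
\bibitem{LM} O. Lunin and J. Maldacena, \textit{Deforming field theories with $U(1)\times U(1)$ global symmetry and their gravity duals}, arXiv:hep-th/0502086.
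\bibitem{GLMW} J. P. Gauntlett, S. Lee, T. Mateos and D. Waldram, \textit{Marginal deformations of field theories with $AdS_4$ duals}, arXiv:hep-th/0505207.
\bibitem{LLM} H. Lin, O. Lunin and J. Maldacena, \textit{Bubbling AdS space and 1/2 BPS geometries}, arXiv:hep-th/0409174.
\bibitem{DGMS} B. Duboeuf, M. Galli, E. Malek and H. Samtleben, \textit{Consistent truncations and $G_2$-invariant $AdS_4$ solutions of $D=11$ supergravity}, arXiv:2412.13300.
\bibitem{DP} E. D'Hoker and B. Pioline, \textit{Near-extremal correlators and generalized consistent truncation for $AdS_{4|7}\times S^{7|4}$}, arXiv:hep-th/0006103.
\bibitem{DMS} B. Duboeuf, E. Malek and H. Samtleben, \textit{Cubic and higher-order supergravity couplings for AdS vacua using exceptional field theory}, arXiv:2311.00742.
\bibitem{CLPS} M. Cveti\v c, H. L\"u, C. N. Pope and A. Sadrzadeh, \textit{Consistency of Kaluza--Klein sphere reductions of symmetric potentials}, Phys. Rev. D 62, 046005 (2000).
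\bibitem{GGP} G. W. Gibbons, M. B. Green and M. J. Perry, \textit{Instantons and seven-branes in type IIB superstring theory}, arXiv:hep-th/9511080.
\bibitem{FP} D. Z. Freedman and S. S. Pufu, \textit{The holography of $F$-maximization}, arXiv:1302.7310.
\bibitem{Guven} R. G\"uven, \textit{Black $p$-brane solutions of $D=11$ supergravity theory}, Phys. Lett. B 276, 49 (1992).
\bibitem{HK} C. M. Hull and R. R. Khuri, \textit{Branes, times and dualities}, arXiv:hep-th/9808069.
\bibitem{HT} G. T. Horowitz and A. A. Tseytlin, \textit{A new class of exact solutions in string theory}, arXiv:hep-th/9409021.
\bibitem{Witten} E. Witten, \textit{Anti de Sitter space and holography}, arXiv:hep-th/9802150.
\end{thebibliography}
\end{document}
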